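# Zero-field Ising models without determinants: a short proof of the Likhosherstov–Maximov–Chertkov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Likhosherstov, Maximov and Chertkov proved that a zero-field Ising model glued from planar and bounded-size pieces, along sets of at most three vertices, admits exact inference and sampling in time $O(\sum_t n_t^{3/2})$, where the $n_t$ are the sizes of the pieces. We give a short self-contained proof that includes the planar case. It uses no perfect matchings, determinants or separator theorem. We cut a plane graph recursively into discs and glue them back with one identity for four boundary spins.

## 1. Introduction

### The theorem

A zero-field Ising model on a simple graph $G$ with real couplings $J_e$ gives each $\sigma\in\{\pm1\}^{V(G)}$ the probability $W(\sigma)/Z$, where
$$W(\sigma)=\prod_{uv\in E(G)}e^{J_{uv}\sigma_u\sigma_v},\qquad Z=\sum_\sigma W(\sigma).$$

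Let $G$ be the union of subgraphs $G_t$ with nonempty vertex sets $V_t$, indexed by the nodes of a rooted tree. Put $K_t=V_t\cap V_{\mathrm{parent}(t)}$ and $K_{\mathrm{root}}=\varnothing$. Form $H_t$ from $G_t$ by turning $K_t$ into a clique, and likewise $K_{t'}$ for each child $t'$ of $t$. The decomposition is *$c$-nice* if, for every $t$:

1. $K_t$ is exactly the set of vertices that occur both in the subtree rooted at $t$ and outside it;
2. $|K_t|\le 3$;
3. $|V_t|\le c$ or $H_t$ is planar.

This is the definition in [1], with its last two conditions combined.

**Theorem 1** ([1, §3.1]). *Fix $c$. Given a zero-field Ising model and a $c$-nice decomposition of its graph, one can compute $Z$ and draw an exact sample in time $O(\sum_t|V_t|^{3/2})$.*

As in [1], real arithmetic (including $\exp$ and $\log$) and tossing a coin of given bias have unit cost. All time bounds are worst-case.

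### Previous proofs

The proof in [1] is the simplest one we know for the full theorem, and most of its work is in the planar case. It maps spins to perfect matchings of an expanded dual graph, and counts these with a Pfaffian orientation and a determinant [2, 3]. It evaluates the determinant by planar separators and nested dissection [4, 5], using an auxiliary matching to obtain nonzero pivots. It samples by Wilson's algorithm [6], which maintains factorizations of submatrices of the inverse matrix. A contraction lemma for conditioning and a dynamic program over the tree complete the proof.

Thomas and Middleton [7] streamlined the Pfaffian method on square lattices. The Kac–Ward determinant [8] avoids matchings, and a recent sampler based on it takes time $O(N^{5/2})$ for $N$ spins [9]. For counting alone, fast matrix multiplication improves the exponent $3/2$ [10].

### What is new

The theorem is unchanged; the proof is new. Its main ingredient is Lemma 3, which we have not found in the literature: a connected plane graph with $N$ vertices and maximum degree three can be cut recursively into **discs** whose cubed boundary sizes sum to $O(N^{3/2})$. The usual separator recursion produces pieces with holes. Sphere-cut decompositions [11] produce discs, but control the largest boundary rather than this sum.

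Having only discs lets us work with spin correlations throughout.

| Task | In [1] | Here |
|---|---|---|
| Algebra | expanded dual, matchings, Pfaffian orientation, Kasteleyn's theorem | one sign-reversing involution |
| Running time | separator and nested dissection theorems | breadth-first search and one inequality |
| Division by zero | auxiliary matching and pivot lemma | a zero divisor forces a zero result |
| Sampling | Wilson's algorithm | the counting step, three more times per cut |
| Conditioning | contraction lemma | setting a weight to zero |

The only cited algorithm we use is linear-time planar embedding [12]. We also use elementary plane topology and one textbook fact: in a connected plane graph, the edges not crossed by a spanning tree of the dual form a spanning tree. We have not optimized constants.

Several ideas are borrowed, although everything needed is proved below.

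- Lemma 2 is due to Groeneveld, Boel and Kasteleyn [13]. Our proof is a direct form of the two-copy argument in [14, 15].
- Updates of boundary correlations appear in [16], and the analogous gluing of matchgates in [17].
- The cuts in Lemma 3 combine a thin level with a fundamental cycle, as in [4]. The amortization is in the spirit of [18].
- Keeping data for both a region and its complement appears in [7].
- Replacing a function of three spins by a triangle, in Section 5, is the idea of [1].

## 2. Four boundary spins

We allow each edge $e$ an arbitrary weight function $w_e:\{\pm1\}\to[0,\infty)$, and write
$$W(\sigma)=\prod_{uv}w_{uv}(\sigma_u\sigma_v),\qquad Z=\sum_\sigma W(\sigma),\qquad Z_{a_1\dots a_j}=\sum_\sigma\sigma_{a_1}\cdots\sigma_{a_j}W(\sigma).$$
Since $W(-\sigma)=W(\sigma)$, the last sum vanishes for odd $j$.

A *neutral* edge has $w_e\equiv1$. An *equality* edge has $w_e(1)=1$ and $w_e(-1)=0$. To *pin* $e=uv$ to a sign $\varepsilon$ is to reset $w_e(-\varepsilon)$ to zero, which imposes $\sigma_u\sigma_v=\varepsilon$.

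**Lemma 2.** *Let a weighted graph $H$ be drawn without crossings in a disc, with distinct vertices $a,b,c,d$ on the boundary in this cyclic order. Then*
$$Z\,Z_{abcd}=Z_{ab}Z_{cd}-Z_{ac}Z_{bd}+Z_{ad}Z_{bc}.$$

*Proof.* For two configurations $\sigma,\tau$, put
$$Q=(\sigma_a+\tau_a)(\sigma_b-\tau_b)(\sigma_c+\tau_c)(\sigma_d-\tau_d).$$
Expanding and dropping the odd terms gives
$$\sum_{\sigma,\tau}Q\,W(\sigma)W(\tau)=2\,(Z\,Z_{abcd}-Z_{ab}Z_{cd}+Z_{ac}Z_{bd}-Z_{ad}Z_{bc}).$$
We show that the pairs with a given agreement set $U=\{v:\sigma_v=\tau_v\}$ contribute zero. We may assume $a,c\in U$ and $b,d\notin U$, since otherwise $Q=0$.

In a disc, every $a$–$c$ path meets every $b$–$d$ path. So some component $C$ of $H[U]$ or of $H-U$ contains exactly one of $a,b,c,d$. Fix such a $C$, and negate both $\sigma$ and $\tau$ on it. This involution preserves $U$ and negates $Q$.

It also preserves $W(\sigma)W(\tau)$. Indeed, an edge $e$ leaving $C$ has exactly one end in $U$, so it contributes $w_e(1)w_e(-1)$ both before and after. The other edges are unaffected. ∎

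## 3. Cutting a plane graph into discs

Let $G$ be a connected graph with $N\ge2$ vertices and maximum degree at most three, embedded in the sphere. All curves below avoid the vertices of $G$ and meet its edges only in finitely many crossings.

The *terminals* of a closed disc $\Delta$ are the points where its boundary crosses $G$. Its *inner vertices* are the vertices of $G$ that it contains. A *cut* is a simple arc through the interior of $\Delta$ joining two boundary points that are not terminals. It divides $\Delta$ into two discs. A cut may cross the same edge more than once.

Let $\Delta_0$ be the complement of a small open disc around the midpoint of an edge.

**Lemma 3.** *In time $O(N^{3/2})$ one can cut $\Delta_0$ recursively into discs with $O(1)$ inner vertices and terminals each, so that*
$$\sum_{\text{cuts}}(k+h+1)^3=O(N^{3/2}).$$
*Here $k$ is the number of terminals of the disc being cut, and $h$ is the number of times the cut crosses $G$.*

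*Proof.* We cut each disc so as to balance only a neighbourhood of its boundary.

Let $\Delta\subseteq\Delta_0$ have $n$ inner vertices and $k$ terminals. View $G\cap\Delta$ as a graph with the terminals as additional vertices. Since $G$ is connected, every inner vertex is joined to a terminal in this graph. Let $\ell_j$ count the vertices at *level* $j$, meaning at distance $j$ from the set of terminals.

Put $\kappa=k/10^4$, and let $r$ be the least integer with $r\ge5$ and $\ell_r\le r+\kappa$. Define
$$m=\ell_1+\dots+\ell_{r-1},\qquad \mu=m+\kappa^2,\qquad s=n+\kappa^2.$$
We call $s$ the *size* of $\Delta$. Note that $\mu\le s$.

If $\mu<4$, one of $\ell_1,\dots,\ell_4$ vanishes. Then $n=m\le3$ and $k=O(1)$, and we leave $\Delta$ uncut. Now assume $\mu\ge4$.

**Step 1: a balanced edge.** Let $S$ be the subgraph induced by levels $0,\dots,r-1$, together with the $k$ boundary arcs of $\Delta$ as extra edges. It is connected and has maximum degree at most three. The exterior of $\Delta$ is one of its faces.

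Any two faces at a vertex of $S$ are equal or adjacent. By induction on $j$, the faces at a vertex of level $j$ are therefore within dual distance $j+1$ of the exterior. So a breadth-first tree of the dual of $S$, rooted at the exterior, has depth at most $r$. The edges it does not cross form a spanning tree $R$ of $S$.

Give mass $1$ to each inner vertex of $S$ and mass $\kappa^2/k=\kappa/10^4$ to each terminal. The total mass is $\mu$, and no vertex has more than $\mu/4$. There is an edge $e$ of $R$ such that both components of $R-e$ have mass at least $\mu/4$. Otherwise, orient every edge of $R$ towards its heavier side. A sink and its at most three branches would then have total mass less than $\mu$.

**Step 2: a short cut.** Draw a closed curve that follows the dual tree from the exterior to one side of $e$, crosses $e$, and follows the dual tree back. Where the two tree paths coincide, draw them side by side, so that the curve is simple.

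The curve visits the exterior once, so its part in $\Delta$ is a cut. It crosses $S$ at most $2r+1$ times. It crosses $R$ exactly once, at $e$, so it separates the two components of $R-e$.

Each face of $S$ is an open disc, and the cut passes through it in at most two disjoint arcs. Keeping their ends fixed, push these arcs until they run just inside the boundary of the face; if there are two, push them away from each other. Apart from edges of $S$, the cut now crosses only edges from $S$ to level $r$, each at most once. Hence
$$h\le 2r+1+3\ell_r\le 5r+1+3\kappa .$$
By the choice of $r$, we have $\ell_j>j$ for $5\le j<r$, so $m\ge(r-5)^2/2$. Since $\sqrt\mu\ge2$,
$$h\le 26+5\sqrt{2m}+3\kappa\le25\sqrt\mu. \tag{1}$$

**Step 3: the total cost.** For $i=1,2$, let the $i$th new disc have size $s_i$ and contain $n_i$ inner vertices and $k_i$ of the old terminals. Put $x_i=n_i+\kappa^2k_i/k$. Then $x_1+x_2=s$, and $x_i\ge\mu/4$ by Step 1. Using $k_i\le k$, $\kappa\le\sqrt\mu$ and (1),
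$$s_i=n_i+\frac{(k_i+h)^2}{10^8}\le x_i+\frac{2\kappa h}{10^4}+\frac{h^2}{10^8}\le x_i+\frac{\mu}{100}.$$
Thus $s_1+s_2\le s+\mu/50$ and $s_i\le s-\mu/5$. Consequently
$$s_1^{3/2}+s_2^{3/2}\le\Big(s+\frac{\mu}{50}\Big)\sqrt s\,\Big(1-\frac{\mu}{10s}\Big)\le s^{3/2}-\frac2{25}\,\mu\sqrt s\le s^{3/2}-\frac2{25}\,\mu^{3/2}.$$
This inequality telescopes over the recursion. As $\Delta_0$ has size $O(N)$, we get $\sum_{\text{cuts}}\mu^{3/2}=O(N^{3/2})$. In particular the recursion terminates. The stated sum follows because $k+h+1=O(\sqrt\mu)$.

For the running time, store each current disc as an embedded graph with linked adjacency lists. Steps 1 and 2 inspect only levels $0,\dots,r$, and so take time $O(k+m+\ell_r)=O(\mu)$. The cut is made in place in time $O(k+h+1)$, without copying the unexplored part. The total is $O(N^{3/2})$. ∎

## 4. The planar algorithm

**Proposition 4.** *For a simple planar graph with $N$ vertices and nonnegative edge weights, one can compute $Z$ and, if $Z>0$, sample from $W/Z$ in time $O(N^{3/2})$.*

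*Proof.* Assume $N\ge2$. Join the components by neutral bridges and embed the graph [12]. Replace each vertex of degree $d>3$ by a path of $d$ vertices joined by equality edges, attaching the original edges one per vertex in their cyclic order. The result is a connected plane graph with $O(N)$ vertices and maximum degree at most three.

Apply Lemma 3, and then place a new vertex at every terminal of every disc. Each edge becomes a path. One edge of this path, lying in $\Delta_0$, keeps the original weight, and the others become equality edges. None of these changes affects $Z$ or the law of the original spins.

The *table* of a disc consists of $Z$ and the numbers $Z_{ab}$ for all pairs of distinct terminals, computed for the subgraph drawn in that disc. Uncut discs have bounded size, so their tables take constant time.

**Gluing.** Suppose two discs intersect exactly in a common boundary arc and have $k'$ and $k''$ terminals. We compute the table of their union from their tables in time $O((k'+k''+1)^3)$.

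First pull the discs apart. The disjoint union of the two graphs can be drawn in one disc, with its terminals in the cyclic order
$$a_1,\dots,a_p,\ u_j,\dots,u_1,\ v_1,\dots,v_j,\ b_1,\dots,b_q .$$
Here $u_i,v_i$ are the two copies of the $i$th terminal along the common arc. The table of this graph is immediate. We have $Z=Z'Z''$, and $Z_{ab}$ is $Z'_{ab}Z''$, $Z'Z''_{ab}$ or $0$, according as $a,b$ lie both in the first disc, both in the second, or one in each.

Now take $i=1,\dots,j$ in turn. The terminals $u=u_i$ and $v=v_i$ are consecutive. Join them by an equality edge along the boundary and remove them from the list of terminals. The graph is still drawn in a disc. Its weight has been multiplied by $(1+\sigma_u\sigma_v)/2$, so
$$Z^{\rm new}=\tfrac12(Z+Z_{uv}),\qquad Z^{\rm new}_{ab}=\tfrac12(Z_{ab}+Z_{abuv}).$$
Name $a,b$ so that $a,b,u,v$ are in cyclic order. If $Z>0$, Lemma 2 gives
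$$Z_{abuv}=\frac{Z_{ab}Z_{uv}-Z_{au}Z_{bv}+Z_{av}Z_{bu}}{Z}.$$
If $Z=0$, then $W\equiv0$ and the new table is zero.

Each step takes time $O((k'+k'')^2)$, and after $j$ steps we have the table of the union. Applied to a disc and its closed complement, the same procedure returns the partition function of the whole graph.

**Counting.** Compute and store the tables of all discs in the recursion, from the bottom up. Finally glue $\Delta_0$ to its complement, which contains a single equality edge, to obtain $Z$. There is one gluing per cut, so Lemma 3 bounds the time by $O(N^{3/2})$.

**Sampling.** We pin the edges one at a time, each according to its conditional law given the earlier pins. The procedure $\mathrm{Sample}(\Delta)$ receives the current table of the closed complement $\Delta^c$. It pins all edges in $\Delta$ and returns the new table of $\Delta$.

If $\Delta$ is uncut, treat its edges $e$ in turn. For each sign $\varepsilon$, compute the partition function $Z^\varepsilon$ of the whole graph with $e$ pinned to $\varepsilon$, by recomputing the table of $\Delta$ and gluing it to $\Delta^c$. Pin $e$ to $\varepsilon$ with probability $Z^\varepsilon/(Z^++Z^-)$. Then return the table of $\Delta$. This takes constant time.

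If $\Delta$ is cut into $\Delta_1$ and $\Delta_2$:

1. Glue $\Delta^c$ to $\Delta_2$ to get the table of $\Delta_1^c$, and call $\mathrm{Sample}(\Delta_1)$.
2. Glue $\Delta^c$ to the updated $\Delta_1$ to get the table of $\Delta_2^c$, and call $\mathrm{Sample}(\Delta_2)$.
3. Glue the updated $\Delta_1$ and $\Delta_2$, and return the result.

A call changes weights only inside its own disc, so every table is current when it is used. Hence each pin has the correct conditional law, and the partition function stays positive.

Run $\mathrm{Sample}(\Delta_0)$. By the chain rule, the pins have the joint law of the products $\sigma_u\sigma_v$. Since the graph is connected, they determine $\sigma$ up to a global sign, which we choose by a fair coin. There are three gluings per cut, so the time is again $O(N^{3/2})$. ∎

## 5. Proof of Theorem 1

Assign the weight of each edge of $G$ to one piece containing it, and make all other edges of the graphs $H_t$ neutral. Then $W=\prod_tW_t$, where $W_t$ is the weight on $H_t$. Define, from the leaves up,
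$$F_t(\sigma_{V_t})=W_t(\sigma_{V_t})\prod_{t'\text{ child of }t}f_{t'}(\sigma_{K_{t'}}),\qquad f_t(\sigma_{K_t})=\sum_{\sigma_{V_t\setminus K_t}}F_t(\sigma_{V_t}).$$
For each fixed $\sigma_{K_t}$, the ratio $F_t/f_t$ is a probability distribution on the spins in $V_t\setminus K_t$.

The sets $V_t\setminus K_t$ partition $V(G)$. Indeed, a vertex lies in this set at a highest node containing it, and by condition 1 any two such nodes lie in each other's subtrees. So we may draw from the distributions $F_t/f_t$ in turn, from the root down. The resulting configuration has law
$$\prod_t\frac{F_t}{f_t}=\frac{W}{f_{\rm root}}.$$
Therefore $f_{\rm root}=Z$, and the configuration is an exact sample. It remains to compute $f_t$, and to draw from $F_t/f_t$, in time $O(|V_t|^{3/2})$.

By induction, each $f_t$ is positive and satisfies $f_t(-y)=f_t(y)$. So the multilinear expansion of $\log f_t$ has only monomials of even degree. As $|K_t|\le3$,
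$$f_t(y)=e^{\alpha}\prod_{\{u,v\}\subseteq K_t}e^{\beta_{uv}y_uy_v},$$
where $\alpha$ and $\beta_{uv}$ are the averages of $\log f_t(y)$ and $y_uy_v\log f_t(y)$ over $y$. The pairs $uv$ are edges of $H_{\mathrm{parent}(t)}$, so these factors can be absorbed into its edge weights in constant time. Thus every $F_t$ is, up to a known constant, an Ising weight on $H_t$.

Given $y\in\{\pm1\}^{K_t}$, pin each edge $uv$ inside $K_t$ to $y_uy_v$. This keeps exactly the configurations with $\sigma_{K_t}=\pm y$. Their total $F_t$-weight is $2f_t(y)$, or $f_t$ if $K_t$ is empty. A sample from the pinned model, negated if necessary to agree with $y$, has law $F_t/f_t(y)$.

Each node therefore needs at most eight partition functions and one sample on $H_t$. We use enumeration if $|V_t|\le c$ and Proposition 4 otherwise. Building the graphs $H_t$, with duplicate edges identified by radix sort, takes time $O(\sum_t|V_t|)$. The total time is $O(\sum_t|V_t|^{3/2})$. ∎
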